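\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Med}{Med}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Covariance estimation under $L_4-L_2$ norm equivalence:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centred random vector in $\R^d$ whose marginals have bounded kurtosis. Mendelson and Zhivotovskiy proved that its covariance can be estimated in the operator norm with an error made of two terms, one governed by the effective rank and one by the weak variance. We give a short, self-contained proof of their theorem. A median of quadratic forms is dominated by products of these forms; such a product is a polynomial; and the maximum of a polynomial on the sphere is controlled by a single complex gaussian integral.

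The estimator is a median-of-means that needs no truncation, no separate samples for tuning and no knowledge of the kurtosis. One argument covers both the subgaussian and the heavy-tailed case, and it does not produce the logarithmic factor of the original bound.
\end{abstract}

\section{Introduction}

Let $X$ be a centred random vector in $\R^d$ with covariance $\Sigma=\E(X\otimes X)\neq 0$, and let $X_1,\dots,X_N$ be independent copies of $X$. We wish to recover $\Sigma$ from this sample, with probability $1-\delta$ and with a small error in the operator norm $\|\cdot\|$. When $X$ is gaussian, Koltchinskii and Lounici \cite{KL} showed that the error of the sample covariance is governed by the \emph{effective rank}
$$
\rr=\rr(\Sigma)=\frac{\Tr(\Sigma)}{\|\Sigma\|}:
$$
for $N\ge \rr$ its expectation is of the order of $\|\Sigma\|\sqrt{\rr/N}$. Mendelson and Zhivotovskiy \cite{MZ} showed that a better estimator achieves almost the same accuracy under a fourth moment assumption. Their theorem involves the following notions.

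\begin{Definition}
Let $L\ge1$. The vector $X$ satisfies an $L_4-L_2$ norm equivalence with constant $L$ if $\|\inr{X,t}\|_{L_4}\le L\|\inr{X,t}\|_{L_2}$ for all $t\in\R^d$. It is $L$-subgaussian if $\|\inr{X,t}\|_{L_p}\le L\sqrt p\,\|\inr{X,t}\|_{L_2}$ for all $t\in\R^d$ and $p\ge2$.
\end{Definition}

\begin{Definition}
For $0<\alpha\le\infty$ put $\tilde X=X\IND_{\{\|X\|_2\le\alpha\}}$. The weak variance at level $\alpha$ is
$$
R_\alpha^2=\sup_{u,v\in S^{d-1}}\Var\bigl(\inr{\tilde X,u}\inr{\tilde X,v}\bigr).
$$
\end{Definition}

\begin{Theorem}[\cite{MZ}]\label{thm:MZ}
For $0<\delta<1$ there is an estimator $\hat\Sigma_\delta$ with the following property. Assume that either
\begin{description}
\item{(1)} $X$ is $L$-subgaussian, and $\gamma=1$; or
\item{(2)} $X$ satisfies an $L_4-L_2$ norm equivalence with constant $L$, and $\gamma=\log\rr$.
\end{description}
Let $\beta=(\Tr(\Sigma)\|\Sigma\|N/\gamma)^{1/4}$. If $N\ge c'(L)(\rr\gamma+\log(1/\delta))$, then with probability at least $1-\delta$,
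\begin{equation}\label{eq:MZ}
\|\hat\Sigma_\delta-\Sigma\|\le c(L)\left(\|\Sigma\|\sqrt{\frac{\rr\gamma}{N}}+R_\beta\sqrt{\frac{\log(1/\delta)}{N}}\right).
\end{equation}
Moreover, $R_\beta\le c(L)\|\Sigma\|$.
\end{Theorem}

\begin{Remark}
The procedure of \cite{MZ} uses $\log(1/\delta)$ blocks, so it tacitly assumes that $\log(1/\delta)\ge1$. We read Theorem \ref{thm:MZ} under the weaker convention
\begin{equation}\label{eq:convention}
\rr\gamma+\log(1/\delta)\ge 1/2 .
\end{equation}
This is automatic in case (1), and holds in case (2) whenever $\delta\le1/2$ or $\rr\ge2$. Without some convention of this kind, case (2) fails for $\rr=1$ and $\delta\to1$; see Example \ref{ex:corner}.
\end{Remark}

\subsection{The known proofs}

The proof in \cite{MZ} applies the theorem of Lugosi and Mendelson on mean estimation in general norms \cite{LM} to the truncated matrices $\tilde X\otimes\tilde X$. That theorem calls for a bound on the expected error of their empirical mean. In case (1) the bound comes from chaining and the majorizing measures theorem, and in case (2) from a matrix Bernstein inequality. Two further samples are used to estimate the truncation level.

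Later proofs rely on the PAC-Bayesian method of Catoni and Giulini \cite{CG}, in which each direction is replaced by a gaussian perturbation of it. The bounds for matrices in \cite[Section 4]{CG} have no logarithmic factor and include a centred version. They are tuned with known bounds on several moments, and involve $R_\infty$, which may be far larger than $R_\beta$ (Example \ref{ex:gap}). Abdalla and Zhivotovskiy \cite{AZ}, building on \cite{Z}, and independently Oliveira and Rico \cite{OR}, obtained the error
\begin{equation}\label{eq:later}
c(L)\|\Sigma\|\sqrt{\frac{\rr+\log(1/\delta)}{N}} .
\end{equation}
The argument of \cite{AZ} combines a variational bound for a truncated quadratic process with separate estimators of $\Tr(\Sigma)$ and $\|\Sigma\|$. That of \cite{OR} uses a PAC-Bayesian Bernstein inequality, a counting lemma and a comparison of a truncated process with its smoothed version; it was recently streamlined and extended to tensors in \cite{ORT}. These papers also treat adversarial contamination, which we do not. Note that \eqref{eq:later} does not imply \eqref{eq:MZ}, since $R_\beta/\|\Sigma\|$ can be arbitrarily small. Finally, Depersin \cite{D} analysed a median-of-means without truncation by VC theory, obtaining bounds in terms of $d$ rather than $\rr$.

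\subsection{From medians to polynomials}

We deduce Theorem \ref{thm:MZ} from the following statement, in which truncation appears only in the bound.

\begin{Theorem}\label{thm:main}
There are absolute constants $c,C$ and, for each $0<\delta<1$, an estimator $\hat\Sigma_\delta$ depending only on $\delta$ and the sample, with the following property. If $X$ satisfies an $L_4-L_2$ norm equivalence with constant $L$ and $N\ge cL^4(\rr+\log(2/\delta))$, then with probability at least $1-\delta$, for every $0<\alpha\le\infty$,
\begin{equation}\label{eq:main}
\|\hat\Sigma_\delta-\Sigma\|\le C\left(L^2\|\Sigma\|\sqrt{\frac{\rr-1}{N}}+R_\alpha\sqrt{\frac{\log(2/\delta)}{N}}+\frac{L^4\|\Sigma\|\Tr(\Sigma)}{\alpha^2}\right).
\end{equation}
Moreover, $R_\alpha\le L^2\|\Sigma\|$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:MZ}]
An $L$-subgaussian vector satisfies the norm equivalence with constant $2L$, so both cases may be treated together. In both, $\rr-1\le\rr\gamma$. With \eqref{eq:convention} this gives $\rr+\log(2/\delta)\lesssim\rr\gamma+\log(1/\delta)$. Hence the condition on $N$ in Theorem \ref{thm:main} is met, and
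$$
R_\beta\sqrt{\log(2/\delta)}\lesssim L^2\|\Sigma\|\sqrt{\rr\gamma}+R_\beta\sqrt{\log(1/\delta)} .
$$
Now take $\alpha=\beta$ in \eqref{eq:main} and use $\Tr(\Sigma)/\beta^2=\sqrt{\rr\gamma/N}$.
\end{proof}

The difficulty in Theorem \ref{thm:main} is uniformity over the sphere. We also perturb each direction by a gaussian vector, but a complex one, and the function we perturb is the logarithm of a \emph{product} of block errors. Since the product is a polynomial, averaging over the perturbation can only increase this logarithm. This replaces the influence functions, the exponential moment bounds and the comparison of smoothed and unsmoothed processes. By independence, what remains is the first absolute moment of the error of one block. That error is already centred, which is why the weak variance appears with no extra step. Beyond Jensen's formula for a polynomial in one variable, the only tools are the inequalities of Jensen, H\"older and Markov.

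Several ingredients are borrowed. For a fixed number of blocks, the estimator is that of \cite{LM,MZ,D}. A data-driven parameter of the order of $\rr+\log(1/\delta)$ is used for trimmed means in \cite{OR}. The gaussian change of measure in Section \ref{sec:lemma} is the PAC-Bayesian step of \cite{CG}. Bounds on the $k$-th moment of a median of $2k-1$ scalar variables appear in \cite{LPT,ACHLZ}, and \cite{ACHLZ} also adapts the number of blocks to the geometry of the loss. Bounding a holomorphic function by subharmonicity is classical. What we have not seen elsewhere is the combination of these ideas in Lemma \ref{lem:core}.

\vskip0.3cm
We use the following notation. The relation $a\lesssim b$ stands for $a\le Cb$ with $C$ absolute. The median $\Med$ of $2k-1$ numbers is the $k$-th largest of them. We fix an orthonormal basis $e_1,\dots,e_d$ of eigenvectors of $\Sigma$, with $\Sigma e_1=\|\Sigma\|e_1$. For $x=a+ib\in\CC^d$ with $a,b\in\R^d$, the transpose $x^T$ is taken without conjugation, and
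$$
\sigma(x)^2=\E|x^TX|^2=a^T\Sigma a+b^T\Sigma b\le\|\Sigma\|\,\|x\|_2^2 .
$$

\section{Proof of Theorem \ref{thm:main}}

We begin with the error of a single block in fixed directions. This is the only place where the norm equivalence is used.

\begin{Lemma}\label{lem:block}
Let $A=\frac1m\sum_{i=1}^mX_i\otimes X_i-\Sigma$. For all $x,y\in\CC^d$,
\begin{equation}\label{eq:block1}
\E|x^TAy|\le\frac{L^2}{\sqrt m}\,\sigma(x)\sigma(y).
\end{equation}
For every $0<\alpha\le\infty$ one has $R_\alpha\le L^2\|\Sigma\|$ and
\begin{equation}\label{eq:block2}
w:=\sup_{u,v\in S^{d-1}}\E|u^TAv|\le\frac{R_\alpha}{\sqrt m}+\frac{2L^4\|\Sigma\|\Tr(\Sigma)}{\alpha^2}.
\end{equation}
\end{Lemma}

\begin{proof}
For $x=a+ib$ we have $\|x^TX\|_{L_4}^2=\|\inr{X,a}^2+\inr{X,b}^2\|_{L_2}\le L^2\sigma(x)^2$. Hence
$$
\|(x^TX)(y^TX)\|_{L_2}\le L^2\sigma(x)\sigma(y).
$$
This gives the bound on $R_\alpha$. It also gives \eqref{eq:block1}, because $x^TAy$ is the centred average of $m$ independent copies of $(x^TX)(y^TX)$.

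For \eqref{eq:block2}, split $\inr{X,u}\inr{X,v}$ according to whether $\|X\|_2\le\alpha$ or not, so that $u^TAv$ is a sum of two centred averages. The first has $L_2$ norm at most $R_\alpha/\sqrt m$. The second has $L_1$ norm at most
$$
2\,\E|\inr{X,u}\inr{X,v}|\IND_{\{\|X\|_2>\alpha\}}
\le\frac{2}{\alpha^2}\sum_{l=1}^d\E|\inr{X,u}\inr{X,v}|\inr{X,e_l}^2
\le\frac{2L^4\|\Sigma\|\Tr(\Sigma)}{\alpha^2},
$$
by H\"older's inequality.
\end{proof}

The estimator adds blocks until there are about twice as many as the effective rank that the data suggest.

\begin{framed}
\noindent{\bf The estimator $\hat\Sigma_\delta$}
\vskip6pt
\noindent Let $k_0=\lceil\log(2/\delta)\rceil$, and consider the integers $k$ with $k_0\le k\le(N+1)/2$.
\begin{itemize}
\item Form $2k-1$ disjoint blocks $I_j\subset\{1,\dots,N\}$ of size $m=\lfloor N/(2k-1)\rfloor$, and let $M_j=\frac1m\sum_{i\in I_j}X_i\otimes X_i$.
\item Let $t_k=\Med_j\Tr(M_j)$, and let $Y_k$ be a symmetric matrix that minimizes
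$$
D_k(Y)=\sup_{u\in S^{d-1}}\Med_j|u^T(M_j-Y)u| .
$$
\item Let $\hat k$ be the first $k$ for which $k\|Y_k\|\ge t_k$, and return $\hat\Sigma_\delta=Y_{\hat k}$. If there is no such $k$, return $0$.
\end{itemize}
\end{framed}

Any two sets of $k$ blocks out of $2k-1$ have a block in common. Applying this in each direction $u$ shows that for symmetric $Y$ and $Y'$,
\begin{equation}\label{eq:majority}
\|Y-Y'\|\le D_k(Y)+D_k(Y').
\end{equation}
In particular the continuous function $D_k$ tends to infinity with $\|Y\|$, so a minimizer exists. Ties may be broken lexicographically.

All the uniformity we need is in the next lemma. Given $k$, let $h$ be the complex gaussian vector with density $(k/\pi)^d\exp(-k\|z\|_2^2)$ on $\CC^d$, independent of everything else. Its coordinates $h_l$ in the basis $(e_l)$ are independent and centred, and $\E|h_l|^2=1/k$.

\begin{Lemma}\label{lem:core}
Let $q\in\CC[z_1,\dots,z_d]$ be a random polynomial of bounded degree with integrable coefficients, and let $q_1,\dots,q_{2k-1}$ be independent copies of $q$. With probability at least $1-e^{-k}/2$,
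$$
\sup_{u\in S^{d-1}}\Med_j|q_j(u)|\le30\sup_{u\in S^{d-1}}\E|q(u+h)| .
$$
\end{Lemma}

We prove the lemma in Section \ref{sec:lemma}, and first derive the theorem from it.

\subsubsection*{Stage 1. A fixed number of blocks}

For each $k$, let $A=M_1-\Sigma$ and put
$$
\rho_k=\sup_{u\in S^{d-1}}\E|(u+h)^TA(u+h)|,\qquad
\theta_k=\frac{L^2}{\sqrt m}\le2L^2\sqrt{\frac kN},
$$
where we used $m\ge N/(4k)$. By \eqref{eq:majority} and the choice of $Y_k$ we have $\|Y_k-\Sigma\|\le2D_k(\Sigma)$. By \eqref{eq:block1} with $x=y=e_l$ we have $\E|\Tr(A)|\le\theta_k\Tr(\Sigma)$. Apply Lemma \ref{lem:core} to the polynomials $z^T(M_j-\Sigma)z$, and again to the constant polynomials $\Tr(M_j-\Sigma)$. With probability at least $1-e^{-k}$,
\begin{equation}\label{eq:event}
\|Y_k-\Sigma\|\le60\rho_k\qquad\text{and}\qquad|t_k-\Tr(\Sigma)|\le30\theta_k\Tr(\Sigma).
\end{equation}
Since $\sum_{k\ge k_0}e^{-k}\le\delta$, with probability at least $1-\delta$ this holds for all $k_0\le k\le(N+1)/2$. From now on we work on that event.

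\subsubsection*{Stage 2. The value of $\hat k$}

Let $K=\max\{k_0,\lceil2\rr\rceil\}\le3(\rr+\log(2/\delta))$. With $c=3\cdot480^2$, the assumption on $N$ ensures that $K\le N/2$ and that $\theta_k\le1/240$ for $k\le K$. By \eqref{eq:block1},
$$
\rho_k\le\theta_k\sup_{u\in S^{d-1}}\E\,\sigma(u+h)^2=\theta_k\|\Sigma\|\Bigl(1+\frac{\rr}{k}\Bigr).
$$
Thus, for $k_0\le k\le K$, \eqref{eq:event} gives
$$
\left|\frac{k\|Y_k\|-t_k}{\|\Sigma\|}-(k-\rr)\right|\le\frac{k+2\rr}{4}.
$$
So the stopping condition holds at $k=K\ge2\rr$, and fails when $k<2\rr/5$. Therefore
\begin{equation}\label{eq:khat}
2\rr/5\le\hat k\le K .
\end{equation}

\subsubsection*{Stage 3. The error at $\hat k$}

By \eqref{eq:event} and \eqref{eq:khat}, it suffices to bound the deterministic number $\rho_k$ for each $k$ between $2\rr/5$ and $K$. Fix $u\in S^{d-1}$ and write $u+h=x+y$, where $x=u+h_1e_1$ and $y=\sum_{l\ge2}h_le_l$. Then
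$$
\E\|x\|_2^2\le2,\qquad\E\,\sigma(x)^2\le2\|\Sigma\|,\qquad\E\,\sigma(y)^2=s\|\Sigma\|,\quad\text{where } s=\frac{\rr-1}{k}\le\frac52 .
$$
Expand $(x+y)^TA(x+y)=x^TAx+2x^TAy+y^TAy$ and condition on $h$. If $x=a+ib$, the mean modulus of the first term is at most $w(\|a\|_2+\|b\|_2)^2\le2w\|x\|_2^2$. For the other two terms use \eqref{eq:block1}. Averaging over $h$ and applying the Cauchy--Schwarz inequality,
$$
\rho_k\le4w+\theta_k\|\Sigma\|\bigl(2\sqrt{2s}+s\bigr)\le4w+5\theta_k\|\Sigma\|\sqrt s .
$$
By \eqref{eq:block2} and $m\ge N/(4k)$,
$$
\rho_k\le8R_\alpha\sqrt{\frac KN}+\frac{8L^4\|\Sigma\|\Tr(\Sigma)}{\alpha^2}+10L^2\|\Sigma\|\sqrt{\frac{\rr-1}{N}} .
$$
Since $K\le3(\rr-1)+8\log(2/\delta)$ and $R_\alpha\le L^2\|\Sigma\|$, this proves \eqref{eq:main}. \qed

\section{Proof of Lemma \ref{lem:core}}\label{sec:lemma}

Let $\rho=\sup_{u\in S^{d-1}}\E|q(u+h)|$, and let $p_u(z)=(k/\pi)^d\exp(-k\|z-u\|_2^2)$ be the density of $u+h$. Integrals below are with respect to Lebesgue measure on $\CC^d$.

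\subsubsection*{Controlling a product}

We claim that the polynomial $P=q_1\cdots q_k$ satisfies
\begin{equation}\label{eq:product}
\E\sup_{u\in S^{d-1}}|P(u)|\le(e\rho)^k .
\end{equation}
Fix $\eta>0$, and set
$$
f(z)=\E|q(z)|+\eta,\qquad Z=\int\frac{|P|}{f^k}\,p_0 .
$$
By independence, $\E|P(z)|\le f(z)^k$ for every $z$, and so $\E Z\le1$.

Now fix a realization of $P$ and a point $u\in S^{d-1}$ with $P(u)\ne0$. For each $z\in\CC^d$, Jensen's formula for the polynomial $\zeta\mapsto P(u+\zeta z)$ gives
$$
\log|P(u)|\le\frac1{2\pi}\int_0^{2\pi}\log|P(u+e^{it}z)|\,dt .
$$
Take $z=h$ and average. Since $e^{it}h$ has the same distribution as $h$, we get $\log|P(u)|\le\int p_u\log|P|$. The positive part of this integral is finite, so the inequality also shows that it converges absolutely. Hence
\begin{align*}
\log|P(u)|&\le\int p_u\log\frac{|P|\,p_0}{f^k\,p_u}+k\int p_u\log f+\int p_u\log\frac{p_u}{p_0}\\
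&\le\log Z+k\log(\rho+\eta)+k .
\end{align*}
Here the first two integrals were bounded by the concavity of the logarithm, and the third equals $k\,\E(\|u+h\|_2^2-\|h\|_2^2)=k$. Thus $|P(u)|\le Z\,e^k(\rho+\eta)^k$ for every $u\in S^{d-1}$, and $Z$ does not depend on $u$. Taking the supremum, then the expectation, and letting $\eta\to0$ proves \eqref{eq:product}.

\subsubsection*{Controlling the median}

The $k$-th power of the median of $2k-1$ nonnegative numbers is at most the product of the $k$ largest. Summing over all $k$-element sets $J\subset\{1,\dots,2k-1\}$ and using \eqref{eq:product},
$$
\E\sup_{u\in S^{d-1}}\Bigl(\Med_j|q_j(u)|\Bigr)^k
\le\sum_{|J|=k}\E\sup_{u\in S^{d-1}}\prod_{j\in J}|q_j(u)|
\le2^{2k-1}(e\rho)^k=\frac12(4e\rho)^k .
$$
Since $4e^2<30$, the lemma follows from Markov's inequality. \qed

\subsubsection*{Concluding remarks}

We close with two examples concerning the form of the statements; neither is used in the proof. The first explains why the level $\alpha$ is kept in Theorem \ref{thm:main}: a bound in terms of $R_\infty$ or $\|\Sigma\|$ alone would not recover Theorem \ref{thm:MZ}.

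\begin{Example}\label{ex:gap}
Let $\xi$ be symmetric, with $\xi^2=N$ with probability $N^{-2}$ and $\xi^2=1$ otherwise. Let $\eps$ be an independent random sign and set $X=(\xi,N^{-1/4}\eps)\in\R^2$. The norm equivalence holds with an absolute constant. Also, $\|\Sigma\|$ is of order $1$ and $\log\rr$ is of order $N^{-1/2}$, so in case (2) $\beta^2$ is of order $N^{3/4}$. For large $N$, truncation at $\beta$ removes exactly the event $\{\xi^2=N\}$. Off that event, $X\otimes X$ is within $O(N^{-1/4})$ of a fixed matrix. Hence $R_\beta\lesssim N^{-1/4}$, while $R_\infty^2\ge\Var(\xi^2)\ge1/2$.
\end{Example}

The second shows that \eqref{eq:convention} cannot simply be dropped, whichever function of the sample is used as the estimator.

\begin{Example}\label{ex:corner}
Let $d=1$, so that in case (2) $\gamma=0$ and $\beta=\infty$. If $\delta$ is close to $1$, the condition on $N$ allows $N=1$. For $a,b\in[1,2]$ let $X$ be symmetric, with $X^2$ uniform on $\{a,b\}$. Then one may take $L=2$, and $\Sigma=(a+b)/2$, $R_\infty=|a-b|/2$. So \eqref{eq:MZ} asks, with positive probability, for an error of at most $\tau|a-b|$, where $\tau\to0$ as $\delta\to1$.

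The case $a=b$ forces the estimator to return $a$ at one of the points $\pm\sqrt a$; let $y_a$ be its value at the other. If $a\ne b$ and $\tau<1/2$, then $y_a$ or $y_b$ must lie within $\tau$ of $(a+b)/2$. Choose four numbers in $[1,2]$ whose six midpoints are distinct. For small $\tau$, the four values $y_a$ cannot approximate all six midpoints.
\end{Example}

\end{document}
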